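\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hdr}{H^1_{\rm dR}(X_q)}
\newcommand{\Hone}{H^1(X_q,\mathcal{O})}
\newcommand{\Hw}{H^0(X_q,\Omega^1)}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}

\title{A short proof of the Pries--Weir theorem on Jacobians of Hermitian curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pries and Weir determined the $p$-torsion group scheme of the Jacobian of the Hermitian curve $y^q+y=x^{q+1}$ for every prime power $q=p^n$.
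Its indecomposable factors correspond to the orbits of doubling on $\ZZ/(2^n+1)-\{0\}$.
We give a short proof of this theorem, including the structure and the multiplicity of each factor.
The proof rests on comparing the digits of two integers in base $p$.
It needs no formulae for Frobenius or Verschiebung and no classification of $p$-torsion group schemes.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$.
The $p$-torsion of the Jacobian of a curve over $k$ is encoded by the de Rham cohomology of the curve, with its Frobenius and Verschiebung operators $F$ and $V$.
Even when these operators are known, it can take considerable work to split the cohomology into indecomposable factors.
Pries and Weir did this for all Hermitian curves \cite[Theorem 5.13]{PW}.
The purpose of this paper is to give a simpler proof of their theorem.

Below we recall the curves (1.1), describe the result (1.2), compare the proof with earlier work (1.3), and outline the paper (1.4).

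\subsection{Hermitian curves}

Fix $q=p^n$ with $n\ge1$.
The {\it Hermitian curve} $X_q$ is the smooth projective plane curve with affine equation
\[y^q+y=x^{q+1}.\]
Its genus is $g=q(q-1)/2$.
We write $\DD(X_q)$ for the Dieudonn\'e module of $\Jac(X_q)[p]$.

\subsection{Main result}

To each orbit $\sigma$ of multiplication by $2$ on $\ZZ/(2^n+1)-\{0\}$, Pries and Weir attach a module $\DD(\sigma)$, see Definition \ref{Dmodule}.
It has one generator for each of the $a(\sigma)$ local maxima of the orbit.
Theorem \ref{Tmain} states that these modules are indecomposable and pairwise non-isomorphic, and that
\begin{equation}\label{Emain}
\DD(X_q)\simeq\bigoplus_\sigma\DD(\sigma)^{m(\sigma)},\qquad
m(\sigma)=\binom{p+1}{2}^{n-s(\sigma)}\binom{p}{2}^{s(\sigma)},\qquad
s(\sigma)=\frac{2n\,a(\sigma)}{|\sigma|}.
\end{equation}
There is no restriction on $p$ or $n$.

\subsection{Earlier work}

The proof in \cite{PW} computes $F$ and $V$ on \v{C}ech cocycles.
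It then sorts a basis into $2^n$ blocks according to the carries in a base-$p$ addition, and follows the blocks through a case analysis.
The statement of the theorem, the modules $\DD(\sigma)$, and the plan of finding blocks permuted by doubling all come from that paper.
None of its results is used in our proof.

It is known that automorphisms can replace the cocycle computation.
Dummigan \cite{Dum} used the one-dimensional eigenspaces of the Fermat model of $X_q$, and described the cohomology by circle diagrams, see \cite[Section 1.5]{PW}.
Pries and Ulmer \cite[Section 5]{PU1} gave a brief argument that finds $F$ and $V$ on such eigenspaces for every Fermat curve.
Proposition \ref{PFV} is their argument.
We apply it to a cyclic group of order $q^2-1$ in place of $\mu_{q+1}^2$.
Weights of this cyclic kind also appear in the recent preprint \cite{Anum} on $a$-numbers, of which we have seen only excerpts.
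We claim no novelty for Section \ref{SdR}.

The shortest earlier route that we know combines \cite{PU1} with Kraft's classification \cite{Kraft}, which is reviewed in \cite[Section 3]{PU2}.
It presents $\DD(X_q)$ by a list of cyclic words, one for each Frobenius orbit of characters.
To reach \eqref{Emain}, one must still decide which words occur, count them, reduce them to primitive words, and match those with the orbits $\sigma$.
For the Fermat quotients $y^d=x(1-x)$ with $d=p^n\pm1$, the words are studied in \cite[Section 6.1]{PU1} and \cite[Sections 10--11]{PU2}.
The idea of reading each letter from the first digit that breaks a tie is taken from there.

The simplification offered here is in these remaining steps.
\begin{enumerate}
\item The link with doubling modulo $2^n+1$ is a single identity, \eqref{Ehalf}.
\item For the cyclic group, the Hodge filtration is given by a comparison $u>v$ of two integers. No carries occur, and the multiplicity is a product of $n$ independent counts of pairs of digits.
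\item Every homomorphism $\DD(\sigma)\to\DD(\sigma')$ is triangular for the usual order on $\{1,\dots,2^n\}$. This elementary substitute for the canonical filtration of \cite{Oort} shows at once that the factors are indecomposable and distinct.
\end{enumerate}
As a result, Kraft's classification is not needed, and short orbits require no separate treatment.

\subsection{Outline of paper}

Section \ref{Snot} lists the standard facts that we use and gives an example.
Section \ref{SdR} splits $\Hdr$ into lines, and Section \ref{Sblocks} gathers the lines into blocks.
The theorem is proved in Section \ref{Smod}.
Section \ref{Sapp} reads off the Ekedahl-Oort type.

\section{Notation and background}\label{Snot}

\subsection{Dieudonn\'e modules and de Rham cohomology}

Let $\EE$ be the ring generated over $k$ by $F$ and $V$, subject to $FV=VF=0$, $F\lambda=\lambda^pF$ and $\lambda V=V\lambda^p$ for $\lambda\in k$.
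Put $H=\Hdr$.
Besides the Krull--Schmidt theorem and the usual basis of differentials on a smooth plane curve, we use three general facts.

\begin{enumerate}
\item[(A)] There is an exact sequence $0\to\Hw\to H\to\Hone\to0$, whose outer terms are dual by Serre duality. The sequence and the duality are equivariant for automorphisms of the curve.
\item[(B)] (Oda \cite[Section 5]{Oda}.) The space $H$ is an $\EE$-module isomorphic to $\DD(X_q)$. The operators $F$ and $V$ commute with automorphisms of the curve, and $\ker F=\im V=\Hw$.
\item[(C)] (Lang's theorem for ${\rm GL}_m$ \cite{Lang}.) A bijective $p^r$-linear map, $r\ge1$, from a finite-dimensional $k$-vector space to itself has a basis of fixed vectors.
\end{enumerate}
Since $\Jac(X_q)[p]$ is self-dual, its covariant and contravariant Dieudonn\'e modules are isomorphic, so (B) holds in either convention.

\subsection{Residues modulo $2^n+1$}

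Let $N=2^n+1$ and identify $\ZZ/N-\{0\}$ with $I=\{1,\dots,2^n\}$.
Write $[t]$ for the representative in $I$ of a non-zero residue $t$; the brackets are dropped in subscripts.
Call $t\in I$ {\it low} if $t<N/2$ and {\it high} otherwise. Then
\begin{equation}\label{Elow}
t\text{ is low}\iff[2t]\text{ is even}\iff[2t]>t.
\end{equation}

\subsection{An example}

Let $q=4$.
A cyclic group of order $15$ splits $H$ into twelve lines $H_c$, one for each $c\in\ZZ/15$ not divisible by $5$.
The regular differentials have weights $1,2,3,6,7,11$.
Multiplication by $p=2$ has three orbits on the twelve weights:
\[(1,2,4,8),\qquad(3,6,12,9),\qquad(11,7,14,13).\]
Marking the regular weights by $0$ and the others by $1$ gives the cyclic pattern $0,0,1,1$ each time.
At each position, read $n=2$ consecutive marks as a binary number, lowest digit first, and add $1$.
This gives the labels $1,3,4,2$, each of which is half the previous one modulo $5$.
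The lines with label $t$ span a block $B_t$ of dimension $3$.
There are bijections $B_4\to B_2\to B_1$ given by $F$ and $B_4\to B_3\to B_1$ given by $V$, and the outcome is $\DD(X_4)\simeq(\EE/\EE(F^2+V^2))^3$.

\section{The de Rham cohomology as a sum of lines}\label{SdR}

\subsection{The weights}

An element $\lambda\in\FF_{q^2}^\times$ acts on $X_q$ by $(x,y)\mapsto(\lambda x,\lambda^{q+1}y)$.
For $c\in\ZZ/(q^2-1)$, let $H_c\subset H$ be the subspace of {\it weight} $c$, on which pull-back by each $\lambda$ is multiplication by $\lambda^c$.
The group has order prime to $p$, so $H=\bigoplus H_c$. Let
\[S=\{u+qv\mid 0\le u,v\le q-1,\ u\ne v\}\subset\ZZ/(q^2-1).\]
The integers listed are distinct modulo $q^2-1$.
For $c=u+qv\in S$, put
\[b(c)=\begin{cases}0&\text{if }u>v,\\1&\text{if }u<v.\end{cases}\]
Multiplication by $q$ exchanges $u$ and $v$.
Hence $S=\{c\mid qc\ne c\}$, so multiplication by $p$ permutes $S$. Also
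\begin{equation}\label{Eanti}
b(qc)=1-b(c).
\end{equation}

\begin{lemma}\label{Lweights}
The space $H_c$ is a line if $c\in S$ and is zero otherwise. Moreover $\Hw=\bigoplus_{b(c)=0}H_c$.
\end{lemma}

\begin{proof}
The smooth plane curve $X_q$ has degree $q+1$, and the $y$-derivative of its equation is $1$.
So the forms $x^iy^j\,dx$ with $i,j\ge0$ and $i+j\le q-2$ are a basis of $\Hw$.
The weight of $x^iy^j\,dx$ is $u+qv$ with $u=i+j+1$ and $v=j$.
Thus each pair with $0\le v<u\le q-1$ occurs exactly once.
By (A), the remaining weights of $H$ are the negatives of these.
Negation sends $(u,v)$ to $(q-1-u,q-1-v)$, so it yields each pair with $u<v$ exactly once.
\end{proof}

\subsection{The action of $F$ and $V$}

\begin{proposition}\label{PFV}
Let $c\in S$.
\begin{enumerate}
\item If $b(c)=1$, then $F:H_c\to H_{pc}$ is bijective and $VH_{pc}=0$.
\item If $b(c)=0$, then $V:H_{pc}\to H_c$ is bijective and $FH_c=0$.
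\end{enumerate}
\end{proposition}

\begin{proof}
The operators are semi-linear and commute with the group, so $FH_c\subset H_{pc}$ and $VH_{pc}\subset H_c$.
Now use (B) and Lemma \ref{Lweights}.
If $b(c)=1$, the line $H_c$ is not in $\ker F$, so $FH_c=H_{pc}$, and $V$ kills this line because $VF=0$.
If $b(c)=0$, then $H_c\subset\ker F=\im V$, and the weight $c$ part of $\im V$ is $VH_{pc}$.
\end{proof}

\section{Decomposition of the de Rham cohomology into blocks}\label{Sblocks}

For $t\in I$, write $t-1=\sum_{i=0}^{n-1}2^i\beta_i(t)$ in binary.
Extend the digits to all $i\in\ZZ$ by the rule $\beta_{i+n}(t)=1-\beta_i(t)$, and let
\[s(t)=\#\{i\mid 0\le i<n,\ \beta_i(t)\ne\beta_{i+1}(t)\}.\]
The goal of this section is the following result.

\begin{proposition}\label{Pblocks}
There is a decomposition $H=\bigoplus_{t\in I}B_t$ with these properties:
\begin{enumerate}
\item if $t$ is low, then $F:B_{2t}\to B_t$ is bijective and $VB_t=0$;
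\item if $t$ is high, then $V:B_t\to B_{2t}$ is bijective and $FB_{2t}=0$;
\item $\dim B_t=\binom{p+1}{2}^{n-s(t)}\binom{p}{2}^{s(t)}$.
\end{enumerate}
\end{proposition}

\subsection{The blocks}

\begin{definition}
The {\it label} of $c\in S$ is $\tau(c)=1+\sum_{i=0}^{n-1}2^i\,b(p^ic)\in I$.
The {\it block} $B_t$ is the sum of the lines $H_c$ with $\tau(c)=t$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{Pblocks}(1) and (2)]
Since $b(p^nc)=1-b(c)$ by \eqref{Eanti},
\begin{equation}\label{Ehalf}
2\tau(pc)=2+\sum_{i=1}^{n}2^i\,b(p^ic)=\tau(c)+(1-b(c))N.
\end{equation}
So $c\mapsto pc$ is a bijection from the weights of $B_{2t}$ to those of $B_t$.
Also $b(c)=1$ if and only if $\tau(c)$ is even.
For a weight $c$ of $B_{2t}$, this means that $t$ is low, by \eqref{Elow}.
Both claims now follow from Proposition \ref{PFV}.
\end{proof}

\subsection{The dimensions of the blocks}

\begin{proof}[Proof of Proposition \ref{Pblocks}(3)]
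Write $c=u+qv$, where $0\le u,v\le q-1$, as a string $c_0c_1\cdots c_{2n-1}$ of base-$p$ digits, with the most significant digit first.
The first half of the string is $v$ and the second half is $u$.
Read the subscripts modulo $2n$ and put $\delta_i=c_i-c_{i+n}$.
Then $c\in S$ if and only if some $\delta_i$ is non-zero.
In that case, $v>u$ if and only if the first non-zero term of $\delta_0,\delta_1,\dots$ is positive.
Multiplication by $p$ modulo $q^2-1$ moves the first digit to the end. Therefore
\begin{equation}\label{Efirst}
b(p^ic)=1\iff\text{the first non-zero term of }\delta_i,\delta_{i+1},\dots\text{ is positive.}
\end{equation}

Fix $t$ and write $\beta_i=\beta_i(t)$.
By \eqref{Eanti}, an element $c\in S$ has label $t$ if and only if $b(p^ic)=\beta_i$ for all $i$.
We claim that a string is an element of $S$ with label $t$ if and only if, for all $i$,
\begin{equation}\label{Elocal}
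\beta_i=\begin{cases}1&\text{if }\delta_i>0,\\0&\text{if }\delta_i<0,\\\beta_{i+1}&\text{if }\delta_i=0.\end{cases}
\end{equation}
These conditions are necessary by \eqref{Efirst}.
Conversely, suppose that they hold.
The sequence $\beta$ is not constant, so some $\delta_i$ is non-zero and $c\in S$.
Given $i$, let $j\ge i$ be the first index with $\delta_j\ne0$.
Then $\beta_i=\beta_j$, which is $1$ exactly when $\delta_j>0$.
So $\beta_i=b(p^ic)$ by \eqref{Efirst}, and the claim follows.

Condition \eqref{Elocal} is the same for $i+n$ as for $i$, because $\delta_{i+n}=-\delta_i$ and $\beta_{i+n}=1-\beta_i$.
This leaves one condition on each of the $n$ disjoint pairs of digits $(c_i,c_{i+n})$, $0\le i<n$.
It allows the $\binom p2$ pairs of unequal digits in the order prescribed by $\beta_i$.
If $\beta_i=\beta_{i+1}$, it also allows the $p$ pairs of equal digits, for a total of $\binom{p+1}2$.
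The product of these counts is $\dim B_t$.
\end{proof}

\section{The Dieudonn\'e module and its factors}\label{Smod}

\subsection{Local extrema of orbits}

Let $\sigma\subset I$ be an orbit under multiplication by $2$.
Its length $|\sigma|$ divides $2n$, since $2^n\equiv-1\bmod N$.
An entry $t\in\sigma$ is a {\it local maximum} if it exceeds both $[t/2]$ and $[2t]$, and a {\it local minimum} if it is less than both.
By \eqref{Elow}, the local maxima are the even high entries and the local minima are the odd low entries.
So $t$ is a local extremum exactly when $t$ and $[2t]$ have opposite parity.
Maxima and minima alternate around the orbit; let $a(\sigma)$ be the number of each.

\begin{lemma}\label{Ls}
If $t\in\sigma$, then $s(t)=2n\,a(\sigma)/|\sigma|$.
\end{lemma}

\begin{proof}
By Proposition \ref{Pblocks}(3), $t=\tau(c)$ for some $c$.
Then $\beta_i(t)=b(p^ic)$, and $\tau(p^ic)=[2^{-i}t]$ by \eqref{Ehalf}. Hence
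\begin{equation}\label{Eparity}
\beta_i(t)=1\iff[2^{-i}t]\text{ is even}.
\end{equation}
So $\beta_i(t)\ne\beta_{i+1}(t)$ exactly when $[2^{-i-1}t]$ is a local extremum.
Counting such $i$ with $0\le i<2n$ gives $2s(t)=2a(\sigma)\cdot2n/|\sigma|$.
\end{proof}

\subsection{The module attached to an orbit}

For a local minimum $t$, let $\ell=\ell(t)$ and $\rho=\rho(t)$ be the least positive integers such that $L(t)=[2^{-\ell}t]$ and $R(t)=[2^\rho t]$ are local maxima.

\begin{definition}[{\cite[Definition 5.7]{PW}}]\label{Dmodule}
The left $\EE$-module $\DD(\sigma)$ has a generator $z_r$ for each local maximum $r\in\sigma$, and a relation
\[V^{\ell(t)}z_{L(t)}+F^{\rho(t)}z_{R(t)}=0\]
for each local minimum $t\in\sigma$.
\end{definition}

\begin{lemma}\label{Lbasis}
The module $\DD(\sigma)$ has a $k$-basis $\{e_t\mid t\in\sigma\}$ such that
\begin{equation}\label{Ebasis}
\begin{aligned}
Fe_{2t}&=(-1)^te_t,&\quad Ve_t&=0&\quad&\text{if $t$ is low},\\
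Fe_{2t}&=0,&Ve_t&=e_{2t}&&\text{if $t$ is high}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
These formulae satisfy $FV=VF=0$, so they define an $\EE$-module $M$ of dimension $|\sigma|$.
Let $t$ be a local minimum.
The entries from $L(t)$ to $[t/2]$ are high.
The entries from $t$ to $R(t)/2$ are low, and only $t$ is odd among them.
Thus $V^\ell e_{L(t)}=e_t=-F^\rho e_{R(t)}$.
These chains cover $\sigma$, so $z_r\mapsto e_r$ defines a surjection $\DD(\sigma)\to M$.

Applying $V$ and $F$ to the relation at $t$ gives $V^{\ell+1}z_{L(t)}=F^{\rho+1}z_{R(t)}=0$.
So $\DD(\sigma)$ is spanned by the vectors $V^jz_{L(t)}$ for $0\le j\le\ell$ and $F^jz_{R(t)}$ for $0<j<\rho$, as $t$ runs over the local minima.
There are $\sum_t(\ell(t)+\rho(t))=|\sigma|$ of these, so the surjection is an isomorphism.
\end{proof}

\begin{proposition}\label{Pdistinct}
The modules $\DD(\sigma)$ are indecomposable and pairwise non-isomorphic.
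\end{proposition}

\begin{proof}
Let $\phi:\DD(\sigma)\to\DD(\sigma')$ be a homomorphism and write $\phi(e_t)=\sum_{r\in\sigma'}\phi_{r,t}e_r$.
By \eqref{Ebasis},
\begin{align*}
\phi(e_t)&=\pm F\phi(e_{2t})=\sum_{r\text{ low}}\pm\phi_{2r,2t}^{\,p}\,e_r&&\text{if $t$ is low},\\
\phi(e_{2t})&=V\phi(e_t)=\sum_{r\text{ high}}\phi_{r,t}^{1/p}\,e_{2r}&&\text{if $t$ is high}.
\end{align*}
Comparing coefficients shows:
\begin{enumerate}
\item[(i)] $\phi_{r,t}=0$ if $t$ is low and $r$ is high;
\item[(ii)] $\phi_{r,t}=\pm\phi_{2r,2t}^{\,p}$ if $r$ and $t$ are both low or both high.
\end{enumerate}
We claim that $\phi_{r,t}=0$ whenever $r>t$.
If not, take a counterexample with $r-t$ maximal.
By (i), $r$ and $t$ are both low or both high.
Then $[2r]-[2t]=2(r-t)$, and $\phi_{2r,2t}\ne0$ by (ii), which contradicts maximality.

If $\sigma=\sigma'$, then $\phi$ is triangular, and by (ii) its diagonal entries are either all zero or all non-zero.
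So every endomorphism of $\DD(\sigma)$ is nilpotent or invertible, and $\DD(\sigma)$ is indecomposable.
If $\sigma\ne\sigma'$, we may assume that $\min\sigma<\min\sigma'$.
Then every $\phi$ kills $e_{\min\sigma}$, so none is an isomorphism.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Pries--Weir]\label{Tmain}
Let $p$ be any prime and let $q=p^n$ with $n\ge1$.
The map $\sigma\mapsto\DD(\sigma)$ is a bijection from the orbits of multiplication by $2$ on $\ZZ/(2^n+1)-\{0\}$ to the isomorphism classes of indecomposable factors of $\DD(X_q)$.
The factor $\DD(\sigma)$ occurs $m(\sigma)$ times, with $m(\sigma)$ as in \eqref{Emain}.
\end{theorem}

\begin{proof}
By Proposition \ref{Pblocks}, $H$ is the direct sum of the submodules $W_\sigma=\bigoplus_{t\in\sigma}B_t$.
By part (3) of that proposition and Lemma \ref{Ls}, each block of $W_\sigma$ has dimension $m(\sigma)$.
Define $\Phi:B_{2t}\to B_t$ to be $(-1)^tF$ if $t$ is low, and to be the inverse of $V:B_t\to B_{2t}$ if $t$ is high.
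In both cases $\Phi$ is a $p$-linear bijection.

Choose $r\in\sigma$.
By (C), the block $B_r$ has a basis $w^{(1)},\dots,w^{(m(\sigma))}$ fixed by $\Phi^{|\sigma|}$.
For $t=[2^{-i}r]$, put $w_t^{(j)}=\Phi^iw^{(j)}$; this does not depend on the choice of $i$.
For fixed $t$, these vectors form a basis of $B_t$.
For fixed $j$, they satisfy \eqref{Ebasis}, by Proposition \ref{Pblocks} and the equation $\Phi w_{2t}^{(j)}=w_t^{(j)}$.
Hence $W_\sigma\simeq\DD(\sigma)^{m(\sigma)}$ by Lemma \ref{Lbasis}, and (B) gives \eqref{Emain}.
Every $m(\sigma)$ is positive, so Proposition \ref{Pdistinct} and the Krull--Schmidt theorem complete the proof.
\end{proof}

\begin{remark}
This multiplicity is the one in \cite[Lemma 4.3]{PW}.
To compare them for $n\ge2$, take an odd $t\in\sigma$.
In the notation of that paper, $(\beta_0(t),\dots,\beta_n(t))=(0,b_{n-2},\dots,b_0,1)$.
Thus $s(t)=n_d+1+b_{n-2}-b_0$ and $n-s(t)=n_s+1+b_0-b_{n-2}$, which are the exponents found there.
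For $n=1$, there is one orbit and its multiplicity is $g$.
\end{remark}

\section{Application to the Ekedahl-Oort type}\label{Sapp}

The {\it Ekedahl-Oort type} of $\Jac(X_q)$ is $[\nu_1,\dots,\nu_g]$, where $\nu_i=\dim V(M_i)$ for any complete flag $0=M_0\subset M_1\subset\cdots\subset M_{2g}=H$ stable under $V$ and $F^{-1}$, see \cite[Section 5]{Oort}.
Pries and Weir show that it consists of $2^{n-1}$ runs \cite[Corollary 5.14]{PW}.
The basis above gives their lengths, once it is ordered lexicographically as in \cite[Section 3]{PU2}.

\begin{application}
Let $m_t=\binom{p+1}{2}^{n-s(t)}\binom p2^{s(t)}$.
The sequence $\nu_i-\nu_{i-1}$, $1\le i\le g$, consists of $m_1$ zeros, then $m_2$ ones, then $m_3$ zeros, and so on, ending with a run of length $m_{2^{n-1}}$.
\end{application}

\begin{proof}
Define $t^*\in I$ by $\beta_i(t^*)=\beta_{n-1-i}(t)$.
This involution preserves $s(t)$ and exchanges the even elements with the high ones.
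By \eqref{Eparity}, halving $t$ shifts $\beta(t)$, so the involution also exchanges halving with doubling.
Put $f_t^{(j)}=w_{t^*}^{(j)}$ for $1\le j\le m_t$, and order this basis of $H$ lexicographically by $(t,j)$.
Then \eqref{Ebasis} becomes
\[
Vf_t^{(j)}=\begin{cases}f_{t/2}^{(j)}&\text{if $t$ is even},\\0&\text{if $t$ is odd},\end{cases}
\qquad
Ff_t^{(j)}=\begin{cases}0&\text{if $t$ is low},\\\pm f_{2t-N}^{(j)}&\text{if $t$ is high}.\end{cases}
\]
The vectors with $t$ low span $\ker F=\im V$, so they are the first $g$ basis vectors.
Both operators preserve the order of the basis vectors that they do not kill.
Hence the spans of the initial segments form a flag stable under $V$ and $F^{-1}$.
Along this flag, $\dim V(M_i)$ rises exactly at the vectors with $t$ even.
\end{proof}

\end{document}
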